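\documentclass[a4paper,11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{alemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Conf}{\mathit{Conf}}
\newcommand{\FEq}{\mathit{FEq}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\ES}{\mathbf{ES}}
\newcommand{\PES}{\mathbf{PES}}
\newcommand{\pes}{\textsc{pes}}
\newcommand{\causes}[1]{\lfloor #1\rfloor}

\title{On the Uniqueness of Minimal Quotients of Event Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Foldings are quotients of event structures that respect hereditary history
preserving bisimilarity. The main theorem of Baldan and Raffaet\`a's
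\emph{Minimisation of Event Structures} says that every event structure has a
uniquely determined minimal quotient, and that the same holds within prime
event structures. We show that both statements are false, so the theorem has
no proof at full strength. The four-event process $a.a+b.a$ has two
non-isomorphic minimal quotients, and a prime event structure with $18$ events
has minimal prime quotients with $6$ and with $9$ events. We then give
elementary proofs of a corrected theorem. Minimal quotients always exist. If
one explicit equivalence on events is induced by a folding, then there is a
coarsest folding and the minimal quotient is unique. No weaker hypothesis
invariant under bisimilarity guarantees a coarsest folding.
\end{abstract}

\section{Introduction}

A theory of minimisation has to say whether the redundancy in a system can be
removed, and whether the outcome depends on how this is done. For labelled
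transition systems the answer is familiar. Bisimilarity is an equivalence on
states, the quotient by it is again a transition system, and the quotient by
any other bisimulation equivalence maps onto that one.

Event structures~\cite{NPW} also record causality and concurrency, and a
natural equivalence for them is hereditary history preserving
bisimilarity~\cite{Bed,JNW}. A \emph{folding} merges events by a map that
itself establishes such a bisimulation. Armas-Cervantes, Baldan and
Garc\'ia-Ba\~nuelos~\cite{ABG} studied foldings of asymmetric and flow event
structures, and found that minimal quotients are not unique in those classes.
Baldan and Raffaet\`a~\cite{BR} moved to a general class, based on Rensink's
families of posets~\cite{Ren}. Their central claim is the following.
\begin{quote}
(U)\quad Among the equivalences induced by the foldings of an event structure
there is a greatest one, and so its minimal quotient is uniquely determined.
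The same holds for prime event structures and the foldings between them.
\end{quote}
They derive it by pushouts and colimits, in the statements named \emph{joining
foldings}, \emph{lattice of foldings} and \emph{joining foldings on
\pes's}.\footnote{We refer throughout to the arXiv version of~\cite{BR}. Both
uniqueness claims also appear in the abstract of the conference version. We
have not checked the full text of the conference or journal version.}

In this paper we show that both halves of (U) are false. They fail for finite
structures, and they fail even if uniqueness is only required up to
isomorphism. We know of no earlier correction. Our positive results therefore
fall short of (U), as they must. They hold in both classes and for structures
of any cardinality.
\begin{itemize}
\item Every structure has a minimal quotient (Theorem~\ref{th:existence}).
\item There is an explicit equivalence $\approx$ on events that contains every
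folding equivalence. If $\approx$ is itself induced by a folding, then the
conclusion of (U) holds for the structure and for all structures bisimilar to
it (Theorem~\ref{th:unique}). The proof takes a few lines and uses no joins,
pushouts or colimits.
\item Otherwise the conclusion of (U) fails for some bisimilar structure
(Theorem~\ref{th:necessary}).
\end{itemize}
For prime event structures we also express the hypothesis by two conditions on
conflict (Proposition~\ref{pr:criterion}).

Definitions are recalled in \S\,\ref{se:prelim}. In \S\,\ref{se:general} we
refute the general claim and state the corrected theorem. Prime event
structures are the subject of \S\,\ref{se:prime}, and related work is
discussed in \S\,\ref{se:conclusions}. The counterexamples are verified where
they appear, and the other proofs are in the appendices. No proof relies on a
result from~\cite{BR} or from the other works cited.

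\section{Event Structures, Bisimilarity and Foldings}
\label{se:prelim}

This section recalls the setting of~\cite{BR}. Its two lemmas are routine, and
we prove them only to keep the paper self-contained.

\subsection{Event Structures}

A finite poset $C$ is a \emph{prefix} of a finite poset $D$, written
$C\sqsubseteq D$, if it is a downward closed subset of $D$ with the induced
order.

\begin{definition}[event structure]
An \emph{event structure} is a set $E$ of labelled events with a non-empty,
prefix-closed set $\Conf(E)$ of finite posets, called \emph{configurations},
whose union is $E$. It must be \emph{coherent}: if finitely many
configurations pairwise have an upper bound in $(\Conf(E),\sqsubseteq)$, then
they have a common one.\footnote{In~\cite{BR} coherence is worded for
arbitrary sets of configurations. Read literally, this adds the requirement
that there is no infinite ascending chain of configurations. That property
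holds for finite structures and is invariant under bisimilarity, so our
results hold under either reading.}
For $x\in C\in\Conf(E)$, the prefix $C[x]=\{y\in C\mid y\leq_C x\}$ is a
\emph{history} of $x$.
\end{definition}

\begin{definition}[prime event structure]
A \emph{prime event structure} (\pes) is a set of labelled events with a
partial order $\leq$ and an irreflexive symmetric \emph{conflict} relation
$\#$. Each set $\causes{x}=\{y\mid y\leq x\}$ must be finite, and
$x\mathrel{\#}y\leq z$ must imply $x\mathrel{\#}z$. Events not in conflict are
\emph{consistent}. The configurations are the finite, downward closed,
pairwise consistent sets, ordered by $\leq$.
\end{definition}

Every \pes{} is an event structure, in which prefix is inclusion. We write
$\ES$ and $\PES$ for the two classes, and $\K$ for either of them. In
examples, an event $a_i$ has label $a$.

\begin{lemma}[recognising \pes{}s]
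\label{le:prime}
An event structure is a \pes{} iff each event has exactly one history.
\end{lemma}

\subsection{Bisimulations and Foldings}

\begin{definition}[bisimulation]
A (hereditary history preserving) \emph{bisimulation} between $E$ and $F$ is a
set $R$ of label preserving poset isomorphisms $\theta:C\to C'$, with
$C\in\Conf(E)$ and $C'\in\Conf(F)$. It must contain the empty map and be
closed under restriction to prefixes. Moreover, for $\theta:C\to C'$ in $R$:
\begin{enumerate}
\item if $C\sqsubseteq D\in\Conf(E)$, then $\theta$ extends to a member of $R$
with domain $D$;
\item if $C'\sqsubseteq D'\in\Conf(F)$, then $\theta$ extends to a member of
$R$ with codomain $D'$.
\end{enumerate}
When such an $R$ exists, $E$ and $F$ are \emph{bisimilar}.
\end{definition}

By induction, it is equivalent to require (1) and (2) for extensions by one
event. The identities on configurations form a bisimulation, and inverses and
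composites of bisimulations are bisimulations. By extending the empty map, we
see that every configuration of $E$ is the domain of a member of $R$.

If a function $f$ is injective on a poset $C$, we write $f(C)$ for the image
with the transported order.

\begin{definition}[folding]
A \emph{morphism} $f:E\to F$ is a label preserving function that is injective
on each $C\in\Conf(E)$ and satisfies $f(C)\in\Conf(F)$. It is a \emph{folding}
if its restrictions $C\to f(C)$ form a bisimulation. Its \emph{kernel}
$\equiv_f$ relates $x$ and $y$ when $f(x)=f(y)$.
\end{definition}

\begin{lemma}[properties of foldings]
\label{le:foldings}\leavevmode
\begin{enumerate}
\item A morphism $f:E\to F$ is a folding iff it has the \emph{lifting
property}: whenever $f(C)\sqsubseteq D'\in\Conf(F)$, some configuration
$D\sqsupseteq C$ has $f(D)=D'$.
\item Foldings compose, and they are surjective on configurations and on
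events. An injective folding is an isomorphism.
\item If $f:E\to F$ and $g:E\to G$ are foldings with
${\equiv_f}\subseteq{\equiv_g}$, then $g=h\circ f$ for a folding $h$.
\end{enumerate}
\end{lemma}

\begin{definition}[minimal quotient]
For $E\in\K$, let $\FEq_\K(E)$ be the set of kernels of foldings from $E$ to
members of $\K$, ordered by inclusion. A structure $T\in\K$ is
\emph{$\K$-minimal} if $\FEq_\K(T)$ contains only the identity. If there is
also a folding $E\to T$, then $T$ is a \emph{$\K$-minimal quotient} of $E$.
\end{definition}

By Lemma~\ref{le:foldings}, the target of a folding $f$ in $\K$ is
$\K$-minimal iff $\equiv_f$ is maximal. By the same lemma, if $\FEq_\K(E)$ has
a greatest element, then all $\K$-minimal quotients of $E$ are isomorphic.

\section{Minimal Quotients of Event Structures}
\label{se:general}

We first refute the general half of (U). We then determine what can be
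retained, treating both classes at once.

\subsection{Two Foldings without a Join}
\label{ss:counter}

Let $P$ be the \pes{} $a.a+b.a$, with $a_1<a_2$, $b<a_3$ and
$a_1\mathrel{\#}b$. Its configurations are chains, which we write as words. We
define two further structures by their configurations.
\[
\begin{array}{lllllll}
P:   & & \emptyset, & a_1, & a_1a_2, & b, & b\,a_3\\
E_1: & & \emptyset, & a_1, & a_1a_2, & b, & b\,a_1\\
E_2: & & \emptyset, & a_1, & a_1a_2, & b, & b\,a_2
\end{array}
\]
Each family is prefix-closed. It is also coherent, because two words with a
common extension are comparable.

For $i=1,2$, let $f_i:P\to E_i$ send $a_3$ to $a_i$ and fix the other events.
This morphism maps each configuration to the one in the same column, which
gives an isomorphism of the prefix orders. So $f_i$ has the lifting property
and is a folding.

Both $E_i$ are $\ES$-minimal. Indeed, the only distinct events with the same
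label are $a_1$ and $a_2$, and these occur in a common configuration. Finally,
$E_1$ and $E_2$ are not isomorphic: the event following $b$ forms a
configuration on its own in $E_1$, but not in $E_2$. This proves the
following.

\begin{theorem}[failure of uniqueness]
\label{th:counter}
The event structure $a.a+b.a$ has two non-isomorphic $\ES$-minimal quotients.
In particular, two of its folding equivalences have no upper bound among
folding equivalences.
\end{theorem}

\begin{remark}
The example locates the gap in the proof of \emph{joining foldings}
in~\cite{BR}. That proof takes the pushout $g'\circ f'=g''\circ f''$ of two
foldings in the category of sets. For $x,y$ in a configuration, it passes from
$g'(f'(x))=g'(f'(y))$ to $f''(x)=f''(y)$. A pushout only provides a chain of
identifications made alternately by $f'$ and $f''$. Here the chain is
$a_1\equiv_{f_1}a_3\equiv_{f_2}a_2$, and it joins two events of one
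configuration.
\end{remark}

\subsection{Existence and Uniqueness}

The existence of a minimal quotient needs no hypothesis. Since configurations
are finite, the union of a chain of folding equivalences is a folding
equivalence, and Zorn's lemma applies.

\begin{theorem}[existence of minimal quotients]
\label{th:existence}
Let $E\in\K$. Every element of $\FEq_\K(E)$ is contained in a maximal one. In
particular, $E$ has a $\K$-minimal quotient.
\end{theorem}

For uniqueness we proceed as for transition systems, and define the candidate
greatest equivalence directly. In $\ES$ a folding may merge events with
unrelated histories, as \S\,\ref{ss:counter} shows. The definition has to
allow for this.

\begin{definition}[canonical equivalence]
Let $E,F\in\K$ be bisimilar, and let $x\in E$ and $y\in F$. Write $x\sim y$ if
$\theta(x)=y$ for some $\theta$ in some bisimulation between $E$ and $F$. A
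label is \emph{late} if it is carried by a non-minimal element of some
configuration of $E$ (equivalently, of $F$).
\begin{itemize}
\item For $\K=\PES$, let $x\approx y$ if $x\sim y$.
\item For $\K=\ES$, let $x\approx y$ if $x\sim y$ or if $x$ and $y$ have the
same late label.
\end{itemize}
When $F=E$ we denote the relation by $\approx_E$.
\end{definition}

\begin{lemma}[a bound for all foldings]
\label{le:bound}
The relation $\approx$ is reflexive, symmetric and transitive, and
$x\approx f(x)$ for every folding $f$ in $\K$. Hence $\approx_E$ contains
every member of $\FEq_\K(E)$.
\end{lemma}

We call $E\in\K$ \emph{$\K$-collapsible} if $\approx_E$ belongs to
$\FEq_\K(E)$. This is the hypothesis missing from (U).

\begin{theorem}[unique minimal quotient]
\label{th:unique}
Let $E$ be $\K$-collapsible, and let $q:E\to T$ be a folding in $\K$ with
kernel $\approx_E$. Every $F\in\K$ bisimilar to $E$ has a folding onto $T$
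with kernel $\approx_F$. Thus $\approx_F$ is the greatest element of
$\FEq_\K(F)$, and $T$ is the only $\K$-minimal quotient of $F$ up to
isomorphism.
\end{theorem}

In particular, collapsibility is invariant under bisimilarity. The next result
shows that it is the weakest invariant hypothesis under which (U) holds.

\begin{theorem}[collapsibility is necessary]
\label{th:necessary}
If $E\in\K$ is not $\K$-collapsible, then there is $F\in\K$ bisimilar to $E$
such that two elements of $\FEq_\K(F)$ have no upper bound in $\FEq_\K(F)$. If
$E$ is finite, then $F$ can be chosen finite.
\end{theorem}

One cannot always take $F=E$. The \pes{} $a\parallel a$, made of two concurrent
$a$-events, is not collapsible, because its two events are related by $\sim$.
Yet its only folding equivalence is the identity.

\section{Minimal Quotients of Prime Event Structures}
\label{se:prime}

The quotients in \S\,\ref{ss:counter} are not prime, so the second half of (U)
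needs a counterexample of its own. After giving one, we describe
$\PES$-collapsibility in terms of conflict.

\subsection{Prime Foldings without a Join}

For $n\geq2$, let $W_n$ have events $a_i,b_i,c_i$, with $i$ taken modulo $n$,
and no causal dependencies. Two events are consistent when they lie together
in one of the sets
\[
M_i=\{a_i,b_i,c_i\},\qquad N_i=\{b_i,a_{i+1}\}.
\]
Distinct events with the same label are in conflict, and $c_i$ is consistent
only with the events of $M_i$. So these sets are exactly the maximal
configurations.

For $n\in\{2,3\}$, reduction of indices is a morphism $r:W_6\to W_n$. In each
of these structures, the maximal configurations containing $a_i$ are $M_i$ and
$N_{i-1}$. Those containing $b_i$ are $M_i$ and $N_i$, and the only one
containing $c_i$ is $M_i$. A configuration with at least two events lies in
just one maximal configuration. It follows that each maximal configuration
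above $r(C)$ is the image of one above $C$. This gives the lifting property,
so $r$ is a folding.

Now let $n\in\{2,3\}$, and let $f$ be a folding from $W_n$ to any event
structure. Suppose that $f$ is not injective. The sets $M_i$ partition the
events, and $f$ is injective on each of them. So $f$ identifies some
$x\in M_i$ with an event of $M_j$, where $j\neq i$. As $n\leq3$, we may assume
by symmetry that $j=i+1$.

The only three-element configuration containing $x$ is $M_i$. Lifting
$f(\{x\})\sqsubseteq f(M_{i+1})$ therefore gives $f(M_i)=f(M_{i+1})$, and so
$f(a_{i+1})=f(a_i)$. Then $f(N_i)$ is a proper prefix of $f(M_i)$. This
extension cannot be lifted, because $N_i$ is maximal. Hence $f$ is injective,
and we have proved the following.

\begin{theorem}[failure of uniqueness for \pes{}s]
\label{th:counter-pes}
The \pes{} $W_6$ folds onto the \pes{}s $W_2$ and $W_3$, which have $6$ and
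$9$ events. Both are $\ES$-minimal, and therefore $\PES$-minimal.
\end{theorem}

No configuration in this example repeats a label, and the minimality argument
does not use coherence of the target. So (U) cannot be repaired by forbidding
concurrent events with equal labels, or by allowing non-binary conflict.

\begin{remark}
\label{re:cycles}
Cycles give another example. For $n\geq4$, let $Z_n$ have as events the
integers modulo $n$, all labelled $a$ and causally unrelated. Distinct events
are consistent when they differ by $1$. Reduction modulo $n$ is a folding
$Z_{kn}\to Z_n$, and parity is a folding $Z_{10}\to a\parallel a$.

For a prime $p\geq5$, the structure $Z_p$ is $\ES$-minimal. To see this, let
$f$ be a folding of $Z_p$. The two-element configurations of its target form a
connected loopless graph $G$ with an odd closed walk. By lifting, $f$ maps the
neighbours of $i$ onto those of $f(i)$. So all degrees in $G$ are at most $2$,
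and $G$ is a cycle. Then $f$ winds around $G$ without backtracking, so the
length of $G$ divides $p$ and $f$ is injective.

Thus $Z_{10}$ has the minimal quotients $Z_5$ and $a\parallel a$. Cycles also
refute the proposition \emph{foldings subsume behavioural quotients}
of~\cite{BR}, which is derived there from joins. The morphism $Z_7\to Z_5$
with values $0,1,2,3,4,3,4$ has quotient $Z_5$, which is bisimilar to $Z_7$
through $Z_{35}$. Its kernel lies in no folding equivalence, since $Z_7$ is
minimal.
\end{remark}

\subsection{Collapsible Prime Event Structures}

The two examples display the only two obstructions. Condition (2) below is a
variant, for the relation $\sim$, of a condition on consistent sets in the
folding criterion of~\cite{BR}.

\begin{proposition}[collapsible \pes{}s]
\label{pr:criterion}
A \pes{} is $\PES$-collapsible iff the following conditions hold.
\begin{enumerate}
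\item If $x\sim y$ and $x\neq y$, then $x\mathrel{\#}y$.
\item Let $C$ be a configuration and $Y$ a $\sim$-class. If each event of $C$
is consistent with some member of $Y$, then some member of $Y$ is consistent
with all events of $C$.
\end{enumerate}
\end{proposition}

The cycles $Z_n$ violate (1). The structures $W_n$ violate (2), with $C=N_0$
and $Y$ the class of all the $c_i$.

Call a \pes{} \emph{sequential} if its configurations are chains. Call it
\emph{deterministic} if no two distinct events have the same label and the
same strict causes.

\begin{corollary}[sequential and deterministic behaviours]
\label{co:classes}
If a \pes{} $P$ is bisimilar to a sequential or a deterministic \pes, then
$\FEq_\PES(P)$ has a greatest element.
\end{corollary}

This covers the running prime examples $\mathsf{P}_0,\dots,\mathsf{P}_3$
of~\cite{BR}, which are all bisimilar to the deterministic $\mathsf{P}_2$.

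\section{Conclusions}
\label{se:conclusions}

Minimal quotients exist for general and for prime event structures, but in
neither class are they unique. Greatest folding equivalences exist throughout
a bisimilarity class exactly when its members are collapsible.

The failures of uniqueness in~\cite{ABG}, recalled in~\cite{BR}, concern
quotients required to be asymmetric or flow event structures. Ours persist
when all event structures are allowed as targets. The prime examples borrow a
familiar idea from graph coverings, where one graph can cover different graphs
(see, e.g.,~\cite{IP}). For graph fibrations, with loops and parallel arcs
allowed, the minimum base is unique~\cite{BV}. Collapsing $Z_n$ would need a
loop and collapsing $W_n$ would need parallel edges, and event structures
offer neither. Winskel's event structures with symmetry~\cite{Win} keep a
bisimulation equivalence as part of the structure, without dividing by it.

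The proof of Theorem~\ref{th:unique} is the classical argument for the
quotient by bisimilarity. The proof of Theorem~\ref{th:necessary} presents a
bisimulation as a span of foldings, an idea from~\cite{Bed,JNW} that is also
used in~\cite{BR}. To obtain binary conflict in that span, we adapt the
colouring construction of Hodkinson and Otto for conformal hypergraph
covers~\cite{HO}.

We leave open whether every non-collapsible bisimilarity class contains a
structure with \emph{non-isomorphic} minimal quotients.
Theorems~\ref{th:existence} and~\ref{th:necessary} only give one with two
distinct maximal folding equivalences.

\appendix

\section{Proofs for Section~\ref{se:prelim} (Event Structures, Bisimilarity
and Foldings)}

\begin{proof}[Proof of Lemma~\ref{le:prime} (recognising \pes{}s)]
In a \pes{} the only history of $x$ is $\causes{x}$.

Conversely, let $H_x$ be the only history of $x$. Put $y\leq x$ if
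$y\in H_x$, and $x\mathrel{\#}y$ if no configuration contains both. Every
configuration is downward closed for $\leq$, and its order is the restriction
of $\leq$. Applied to the configurations $H_x$, this shows that $\leq$ is a
partial order with each $\causes{x}$ finite. It also shows that conflict is
inherited. So we have a \pes{} whose configurations include the given ones.

Let $X$ be any configuration of this \pes. The histories $H_x$ with $x\in X$
pairwise have upper bounds in the given family. By coherence they are prefixes
of one given configuration $D$. Then $X\sqsubseteq D$, so $X$ is in the given
family.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:foldings} (properties of foldings)]
(1) The restrictions of a morphism satisfy all the requirements on a
bisimulation except possibly clause (2). That clause is the lifting property.

(2) The lifting property is preserved by composition. With $C=\emptyset$ it
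gives surjectivity on configurations, and hence on events. An injective
folding is thus bijective on both.

(3) As $f$ is surjective, $h(f(x))=g(x)$ defines a label preserving function.
Every configuration of $F$ has the form $f(C)$, and $h$ maps it injectively
onto $g(C)$. If $g(C)\sqsubseteq D'$, take $D\sqsupseteq C$ with $g(D)=D'$.
Then $f(D)\sqsupseteq f(C)$ and $h(f(D))=D'$.
\end{proof}

\section{Proofs for Section~\ref{se:general} (Minimal Quotients of Event
Structures)}

Suppose that a surjection $q$ from the events of $E$ to a set is injective on
each configuration and only identifies events with equal labels. Then the
posets $q(C)$, for $C\in\Conf(E)$, form a prefix-closed family, which we call
the \emph{image family}. To show that $q$ is a folding onto it, only coherence
and lifting need to be checked.

\begin{proof}[Proof of Theorem~\ref{th:existence} (existence of minimal
quotients)]
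Let $f_i:E\to F_i$ be foldings in $\K$ whose kernels form a non-empty chain.
Let $q$ be the quotient map for the union of these kernels. By Zorn's lemma,
it suffices to show that $q$ is a folding in $\K$.

On any finite set of events, the kernel of $q$ agrees with that of some $f_i$.
So $q$ respects labels and is injective on each configuration. For the same
reason, finitely many relations $q(C)\sqsubseteq q(D)$ always hold with a
single $f_i$ in place of $q$. Conversely, $f_i(C)\sqsubseteq f_i(D)$ implies
$q(C)\sqsubseteq q(D)$, since $q$ factors through $f_i$.

\emph{Lifting.} If $q(C)\sqsubseteq q(D)$, then $f_i(C)\sqsubseteq f_i(D)$ for
some $i$. So some $C'\sqsupseteq C$ has $f_i(C')=f_i(D)$, and then
$q(C')=q(D)$.

\emph{Coherence.} If $q(C_1),\dots,q(C_n)$ pairwise have upper bounds, then so
do $f_i(C_1),\dots,f_i(C_n)$ for some $i$. These have a common upper bound
$f_i(D)$, and then $q(D)$ bounds all the $q(C_j)$.

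\emph{Primality.} Let $\K=\PES$ and $q(x)=q(y)$. Then $f_i(x)=f_i(y)$ for some
$i$. This event has only one history, so $f_i(\causes{x})=f_i(\causes{y})$.
Hence $q(\causes{x})=q(\causes{y})$, and Lemma~\ref{le:prime} applies.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:bound} (a bound for all foldings)]
Reflexivity and symmetry are clear. If $x\approx y\approx z$, the three events
have the same label. If $\K=\ES$ and this label is late, then $x\approx z$.
Otherwise $x\sim y\sim z$, and $y$ has a single history: it is $\causes{y}$
for $\K=\PES$, and $\{y\}$ for $\K=\ES$. The two witnessing isomorphisms,
restricted to histories, can therefore be composed. So $x\sim z$.

For a folding $f$ we have $x\sim f(x)$ by definition. Thus $f(x)=f(y)$ implies
$x\approx y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:unique} (unique minimal quotient)]
If $q(x)\approx q(y)$, then $x\approx y$ by Lemma~\ref{le:bound}, and so
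$q(x)=q(y)$. Thus $\approx_T$ is the identity.

Let $R$ be a bisimulation between $F$ and $T$. Each $x\in F$ lies in the
domain of some $\theta\in R$, and $\theta(x)\approx x$. Since $\approx_T$ is
the identity, $\theta(x)$ does not depend on $\theta$. Call it $g(x)$. Then
$R$ consists exactly of the restrictions of $g$ to the configurations of $F$,
so $g$ is a folding.

We have $g(x)=g(y)$ iff $g(x)\approx g(y)$ iff $x\approx y$. So the kernel of
$g$ is $\approx_F$, which is the greatest element of $\FEq_\K(F)$ by
Lemma~\ref{le:bound}.
\end{proof}

For Theorem~\ref{th:necessary} we turn a bisimulation into a \pes. Some care
is needed, because a bisimulation ordered by restriction need not be coherent.
For instance, on $(a_0+a_1)\parallel(b_0+b_1)\parallel(c_0+c_1)$, take all
isomorphisms of configurations except those on three events that change an odd
number of indices. In this bisimulation the maps $a_0\mapsto a_1$,
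$b_0\mapsto b_1$ and $c_0\mapsto c_1$ have common extensions in pairs, but not
all together. Following~\cite{HO}, we exclude such sets by the pigeonhole
principle.

\begin{alemma}[bisimulations as spans]
\label{le:span}
Let $R$ be a bisimulation between $E$ and $F$. There are a \pes{} $U$ and
foldings $p:U\to E$ and $p':U\to F$ with the following property: whenever
$\theta(x)=y$ for some $\theta\in R$, some $u\in U$ has $p(u)=x$ and
$p'(u)=y$. If $E$ and $F$ are finite, so is $U$.
\end{alemma}

\begin{proof}
Call a member of $R$ \emph{principal} if its domain has a greatest element.
For $\theta:C\to C'$ in $R$, let $\pi(\theta)$ be the set of its principal
restrictions. These are the maps $\theta|_{C[x]}$ with $x\in C$, and under
restriction they form a copy of the poset $C$. A finite set $B$ of principal
members of $R$ is \emph{bad} if it is contained in no $\pi(\theta)$.

A \emph{colouring} $\chi$ of $\theta$ consists of an injection
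\[
\chi_B:B\cap\pi(\theta)\longrightarrow\{1,\dots,|B|-1\}
\]
for each bad set $B$. Colourings restrict along with $\theta$. A colouring of
$\theta$ also extends to every extension $\theta'\in R$ of $\theta$, because
$|B\cap\pi(\theta')|\leq|B|-1$. Starting from the empty map, we see that every
member of $R$ has a colouring.

The events of $U$ are the pairs $(h,\chi)$, where $h$ is principal and $\chi$
is a colouring of $h$. They are ordered by restriction. Two events are
consistent when both are restrictions of one coloured member of $R$. If $x$ is
the greatest element of the domain of $h$, then $(h,\chi)$ has the label of
$x$, and we put $p(h,\chi)=x$ and $p'(h,\chi)=h(x)$. This defines a \pes,
which is finite if $E$ and $F$ are.

Let $X(\theta,\chi)$ be the set of events that are restrictions of a coloured
member $(\theta,\chi)$ of $R$. It is a configuration of $U$. The maps $p$ and
$p'$ send it isomorphically onto the domain and the codomain of $\theta$, and
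$p'=\theta\circ p$ on it. This provides the event $u$ in the statement.

We claim that every configuration $X$ of $U$ has this form. Let $S$ be the set
of first components of its events. Consistent events with the same first
component are equal, so $X=\{(h,\chi^h)\mid h\in S\}$. For each bad $B$,
define
\[
\chi_B(h)=\chi^h_B(h)\qquad(h\in B\cap S).
\]
Any two events of $X$ are restrictions of one coloured map, so $\chi_B$ is
injective. If $S$ were bad, then $\chi_S$ would inject $S$ into a set of size
$|S|-1$. Hence $S\subseteq\pi(\theta)$ for some $\theta\in R$.

Since $X$ is downward closed, so is $S$. After restricting $\theta$ we may
assume that $S=\pi(\theta)$, and then $\chi$ is a colouring of $\theta$. For
$h\in S$ and $k\in\pi(h)$, downward closure of $X$ also shows that $\chi^k$ is
the restriction of $\chi^h$. So $\chi$ restricts to $\chi^h$ on $\pi(h)$, and
$X=X(\theta,\chi)$ as claimed.

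It follows that $p$ and $p'$ are morphisms. If
$p(X(\theta,\chi))\sqsubseteq D$, extend $\theta$ to some $\theta'\in R$ with
domain $D$, and extend $\chi$ to a colouring $\chi'$ of $\theta'$. Then
$X(\theta',\chi')$ is the required lift. The argument for $p'$ is symmetric.
\end{proof}

The \emph{sum} $E+F$ has the disjoint union of the events of $E$ and $F$, and
its configurations are those of $E$ and those of $F$. It is an event
structure, and it is prime if both summands are. By the lifting property,
foldings $f:E\to T$ and $g:F\to T$ combine to a folding $[f,g]:E+F\to T$.

\begin{proof}[Proof of Theorem~\ref{th:necessary} (collapsibility is
necessary)]
Suppose that for every $F\in\K$ bisimilar to $E$, any two elements of
$\FEq_\K(F)$ have an upper bound. We show that $E$ is $\K$-collapsible. When
$E$ is finite, the assumption will only be used for finite $F$.

By Theorem~\ref{th:existence} there is a folding $q:E\to T$ with $T$
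$\K$-minimal. The kernel of any folding onto $T$ is maximal, so the assumption
gives
\begin{equation}
\label{eq:top}
{\equiv_h}\subseteq{\equiv_g}
\quad\text{for all foldings $g:F\to T$ and $h:F\to G$ in $\K$.}
\end{equation}
It suffices to prove that $\approx_T$ is the identity, since
Lemma~\ref{le:bound} then shows that the kernel of $q$ is $\approx_E$.

First let $x\sim y$ in $T$. Lemma~\ref{le:span} gives foldings $p,p':U\to T$
and an event $u$ with $p(u)=x$ and $p'(u)=y$. On $U+T$, the folding
$[p,\mathrm{id}]$ identifies $u$ with $x$. By~\eqref{eq:top}, so does
$[p',\mathrm{id}]$. Hence $y=x$. This settles the case $\K=\PES$.

Now let $\K=\ES$ and fix a late label. Choose an event $z\in T$ with this label
that is non-minimal in some configuration. We show that every $x\in T$ with
the same label equals $z$. Lemma~\ref{le:span}, applied to the identity
bisimulation, gives a \pes{} $U$ and a folding $p:U\to T$. As $p$ is
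surjective on configurations, there are $u,v\in U$ with $p(u)=x$, $p(v)=z$ and
$v$ not minimal in $U$.

Let $m$ be the quotient map on $U+U$ that identifies $u$ in the first summand
with $v$ in the second, and nothing else. It is injective on each summand.
Suppose that $m(C)=m(D)$ for configurations $C$ of the first summand and $D$
of the second. Then $D\subseteq\{v\}$. Since $\{v\}$ is not a configuration,
$C=D=\emptyset$. So distinct configurations have distinct images. Every prefix
of an image is the image of a prefix, and therefore $C\mapsto m(C)$ is an
isomorphism of prefix orders onto the image family.

Thus the image family is coherent and $m$ is a folding. By~\eqref{eq:top}, the
folding $[p,p]$ also identifies the two merged events. This means that $x=z$.
\end{proof}

\section{Proofs for Section~\ref{se:prime} (Minimal Quotients of Prime Event
Structures)}

\begin{proof}[Proof of Proposition~\ref{pr:criterion} (collapsible \pes{}s)]
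Let $q:P\to T$ be a folding of \pes{}s with kernel $\sim$. Consistent events
$x,y$ lie in the configuration $\causes{x}\cup\causes{y}$. This gives (1), and
shows that $q$ preserves consistency. In the situation of (2), the image $t$
of $Y$ is therefore consistent with every event of $q(C)$. So
$q(C)\cup\causes{t}$ is a configuration extending $q(C)$. A lift of it
contains $C$ and a member of $Y$, which proves (2).

Conversely, assume (1) and (2), and let $q$ send each event to its
$\sim$-class. By (1), it is injective on each configuration. If $x\sim y$,
then some $\theta$ in a bisimulation maps $\causes{x}$ onto $\causes{y}$, and
$\theta(w)\sim w$ for all $w\in\causes{x}$. Hence
$q(\causes{x})=q(\causes{y})$ as posets. So each class has a single history in
the image family. In particular, $q(C)\subseteq q(D)$ implies
$q(C)\sqsubseteq q(D)$.

Call two classes \emph{linked} if they lie in a common member of the image
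family. We prove the following by induction on $|Z|$.
\begin{quote}
If $C$ is a configuration, $Z$ is a finite set of classes, and the classes in
$q(C)\cup Z$ are pairwise linked, then $Z\subseteq q(D)$ for some
configuration $D\supseteq C$.
\end{quote}
For $Z=\emptyset$ take $D=C$. Otherwise fix $Y\in Z$. For each $x\in C$, some
configuration $C'$ contains a member of $Y$ and an event $x'\sim x$. Take an
isomorphism $\causes{x'}\to\causes{x}$ in a bisimulation, and extend it to
$C'$ within that bisimulation. Its codomain contains $x$ and a member of $Y$.

So (2) applies, and gives $z\in Y$ such that $C_1=C\cup\causes{z}$ is a
configuration. Every member of the image family that contains $Y$ also
contains its history $q(\causes{z})$. Hence the classes in
$q(C_1)\cup(Z\setminus\{Y\})$ are pairwise linked, and the induction
hypothesis gives the claim.

For coherence, take finitely many members of the image family that pairwise
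have upper bounds. Apply the claim with $C=\emptyset$ and $Z$ their union. For
lifting, let $q(C)\sqsubseteq q(C')$ and apply it with $Z=q(C')$. We get
$D\supseteq C$ with $q(C')\sqsubseteq q(D)$. The corresponding prefix of $D$
contains $C$ and is the required lift. So $q$ is a folding, and its target is
prime by Lemma~\ref{le:prime}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:classes} (sequential and
deterministic behaviours)]
By Theorem~\ref{th:unique}, it suffices to show that both kinds of \pes{} are
$\PES$-collapsible.

In a deterministic \pes, induction along causality shows that every
isomorphism between configurations is an identity. So $\sim$ is the kernel of
the identity folding.

For a sequential \pes{} we check Proposition~\ref{pr:criterion}. Consistent
events are comparable, and $x\sim y$ implies $|\causes{x}|=|\causes{y}|$. This
gives (1). In (2), the case $C=\emptyset$ is trivial. Otherwise, any member of
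$Y$ consistent with the greatest event of $C$ is consistent with all of $C$.
\end{proof}

\end{document}
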